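\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\tow}{\to_{\rm w}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}

\begin{document}
\title[Step reinforced walks with arbitrary memory]{Stable limits and phase transition\\ for step reinforced random walks\\ with arbitrary memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
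A step reinforced random walk repeats, with probability $p$, an earlier step selected according to a memory sequence, and otherwise takes a fresh innovation. Its phase diagram is known for regularly varying memory and innovations of finite variance. We remove both hypotheses: the memory sequence is arbitrary, and the innovations lie in the domain of attraction of any $\alpha$-stable law, $0<\alpha\le2$.

For $\alpha>1$, the normalized walk has a nonzero almost sure limit if and only if an explicit series converges. For every $\alpha$, it is asymptotically stable as soon as the expected number of copies of each single step is negligible on the scale of the walk. Apart from the asymmetric case $\alpha=1$, this holds at the level of paths. For $\pm1$ innovations, the condition is necessary and sufficient for the central limit theorem.

For regularly varying memory of index $\gamma>-1$, we identify the functional limit in the $J_1$ topology for all $p$ and $\alpha$, including the critical value $(\gamma+1/\alpha)/(\gamma+1)$.
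\end{abstract}

\subjclass[2020]{Primary 60K50; Secondary 60F05, 60F15, 60F17, 60G52.}
\keywords{step reinforced random walk, stable law, random forest, functional limits, association, regular variation}
\maketitle

\section{Introduction}
Let $\{\xi_n\}_{n\ge1}$ be independent copies of a real random variable $\xi$, called the \emph{innovations}. Fix $p\in(0,1)$ and a \emph{memory sequence} $\{\mu_n\}$ of positive numbers, and put $\nu_n=\mu_1+\dots+\mu_n$. Let $\{\varepsilon_n\}_{n\ge2}$ be Bernoulli variables of mean $p$, and let the \emph{recollection epochs} $\{\beta_n\}_{n\ge2}$ satisfy $\P(\beta_{n+1}=k)=\mu_k/\nu_n$ for $k\le n$. All these variables are independent. The \emph{step reinforced random walk} is $S_n=X_1+\dots+X_n$, where
\[
X_1=\xi_1,\qquad X_n=\varepsilon_nX_{\beta_n}+(1-\varepsilon_n)\xi_n\quad(n\ge2).
\]
Its behavior is described through the quantities
\begin{gather*}
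a_n=\prod_{i=1}^{n-1}\Big(1+p\frac{\mu_{i+1}}{\nu_i}\Big)^{-1},\qquad w_n=a_n\mu_n,\qquad W_n=a_n\nu_n,\\
\eta_n=\sum_{l=1}^{n-1}\frac1{W_l},\qquad M_n=a_n\sum_{k=1}^n\mu_kX_k .
\end{gather*}

Laulin~\cite{La} studied a power law memory for the elephant random walk, and Bertenghi and Laulin~\cite{BL} introduced regularly varying memory. The closest work to ours is that of Majumdar and Maulik~\cite{MM}. They assume that $\xi$ is centered with finite variance and that $\{\mu_n\}$ is regularly varying of index $\gamma>-1$. Their phase diagram \cite[Corollary~2.9]{MM} states that the normalized walk converges almost surely if $\sum w_k^2<\infty$, and weakly to a Gaussian process otherwise.

Innovations of infinite variance have been studied for constant memory sequences. Businger~\cite{Bu} treated isotropic stable innovations in all three regimes. Bertoin~\cite{Be1} identified the subcritical limit as a noise reinforced L\'evy process; see also \cite{Be2,RO}. Hu and Dong~\cite{HD} proved a marginal limit theorem in the subcritical regime for innovations attracted to a symmetric stable law. In the model of Coletti, Santos and Valle~\cite{CSV}, heavy tailed steps are drawn afresh and only a sign is remembered. We know of no limit theorem for arbitrary memory, even with $\pm1$ innovations.

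\subsection{Main contributions of the present work}
We drop regular variation of the memory and finiteness of the variance at the same time. The criterion of \cite{MM} then splits in two. A series criterion characterizes almost sure convergence (Theorem~\ref{thm:as}). A negligibility condition gives the stable limit (Theorem~\ref{thm:stable}), and this condition is sharp (Theorem~\ref{thm:sharp}). The two criteria are complementary under a mild growth condition on the memory (Corollary~\ref{cor:dich}), but not in general (Example~\ref{ex:neither}). For regularly varying memory we find all the limit processes (Theorem~\ref{thm:rv}). Example~\ref{ex:open} settles the open problem in \cite[Section~7.2]{MM}.

The main new step is Lemma~\ref{lem:tree}. It bounds the size of a size-biased cluster of repeated steps, with a constant depending only on $p$. Together with the Efron--Stein inequality, it replaces the explicit asymptotic computations used for special memories.

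Several ideas are borrowed. The forest representation is due to K\"ursten~\cite{Ku} and was used for heavy tails in \cite{Bu,Be1,HD}. The martingale $M_n$ comes from \cite{La,BL,MM}, and an expansion like \eqref{eq:rep} is used by Hu and Xue~\cite{HX} for a moving window memory. Igelbrink and Wakolbinger~\cite{IW} derive Gaussian limits from coalescence probabilities in a related urn. Our path counting is in the style of the tree graph bounds of \cite{AN}, and Lemma~\ref{lem:cum} is an analogue of Lebowitz's inequality~\cite{Le}. The use of association for $M_1$ tightness follows Louhichi and Rio~\cite{LR}.

\subsection{Notations and Conventions}
Throughout, $\xi$ belongs to the domain of attraction of a stable law of index $\alpha\in(0,2]$, and $\E\xi=0$ if $\alpha>1$. For $x\ge0$, put
\[
h(x)=\E\big[(x\xi)^2\wedge1\big],\qquad
\tau(x)=\begin{cases}\E[x\xi;\,|x\xi|\le1],&\alpha=1,\\0,&\alpha\ne1.\end{cases}
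\]
If $nh(1/B_n)=1$, then $(\xi_1+\dots+\xi_n)/B_n-n\tau(1/B_n)\tow Z$, a stable variable, where $\tow$ denotes weak convergence. We write $\E e^{i\theta Z}=e^{-\Psi(\theta)}$. For $\alpha=2$, $Z$ is standard normal, and $h(x)\sim x^2$ at $0$ when $\E\xi^2=1$.

Call $\beta_j$ the parent of $j$ if $\varepsilon_j=1$, and call the other vertices, including $1$, roots. This defines a forest, independent of the innovations, and $X_j$ is the innovation at the root of $j$. In particular, $X_j$ has the law of $\xi$. Let $\cC_n$ be the partition of $[n]=\{1,\dots,n\}$ into its trees, called \emph{clusters}. Each vertex counts as its own ancestor and descendant. Let $\cD_{n,k}$ be the set of descendants of $k$ in $[n]$, and put
\[
D_{n,k}=|\cD_{n,k}|,\qquad c_{n,k}=\E D_{n,k},\qquad c_n^*=\max_{k\le n}c_{n,k}.
\]
Lemma~\ref{lem:rep} gives the explicit value $c_{n,k}=1+pw_k(\eta_n-\eta_k)$. Let $\pi_1=1$ and $\pi_k=1-p$ for $k\ge2$. Since $\cD_{n,k}$ is independent of $\varepsilon_k$, for any function $F$,
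\begin{equation}\label{eq:root}
\E\sum_{C\in\cC_n}F(C)=\sum_{k\le n}\pi_k\,\E F(\cD_{n,k}).
\end{equation}

The $\sigma$-field $\cF_n$ is generated by all variables of index at most $n$. The letters $K$ and $c$ denote positive constants, which do not depend on $n$ and may change from line to line. We write $f\asymp g$ if $cg\le f\le Kg$.

\subsection{Outline of the rest of the article}
The results are stated in Section~\ref{sec:res}. Sections~\ref{sec:as} and~\ref{sec:st} treat the almost sure and the stable regimes, and Section~\ref{sec:sharp} concerns sharpness. Regularly varying memory is the subject of Section~\ref{sec:rv}, and examples follow in Section~\ref{sec:ex}. The appendix states the classical results that we use.

\section{Main Results}\label{sec:res}
The memory sequence is arbitrary, except where stated otherwise.

\begin{theorem}[Almost sure regime]\label{thm:as}
Let $\alpha\in(1,2]$. There exist constants $d_n>0$ such that $S_n/d_n$ converges in probability to a random variable other than $0$ if and only if
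\begin{equation}\label{eq:sum}
\sum_{k\ge1}h(w_k)<\infty .
\end{equation}
In that case, $\eta_n\to\infty$, $M_n$ converges to a nondegenerate limit $M_\infty$, and
\[
\frac1{\eta_n}\max_{m\le n}|S_m-p\eta_mM_\infty|\to0 .
\]
Both limits hold almost surely and in $L^r$ for $r<\alpha$, and also in $L^2$ if $\E\xi^2<\infty$.
\end{theorem}

For the stable regime, define
\[
H_n(b)=\E\sum_{C\in\cC_n}h(|C|/b),\qquad \Lambda_n=\sum_{k\le n}h(c_{n,k}/c_n^*).
\]
For large $n$, continuity allows us to choose $b_n$ with $H_n(b_n)=1$. Our negligibility condition is
\begin{equation}\label{eq:N}\tag{N}
c_n^*/b_n\to0 .
\end{equation}
For nonempty $B\subseteq[n]$, put $\lambda_B=\P(B\in\cC_n)h(|B|/b_n)$, so that $\sum_B\lambda_B=1$. With independent copies $Z_B$ of $Z$, define a stable process and a deterministic clock by
\[
\mathcal Z_{n,m}=\sum_B\lambda_B^{1/\alpha}Z_B\frac{|B\cap[m]|}{|B|},\qquad
t_n(m)=\frac m{2n}+\frac12\sum_B\lambda_B\frac{|B\cap[m]|}{|B|},
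\]
for $0\le m\le n$. Let $\widehat S_n$ and $\widehat Z_n$ be the right continuous step functions on $[0,1]$ which move to $S_m/b_n$ and $\mathcal Z_{n,m}$, respectively, at time $t_n(m)$.

\begin{theorem}[Stable regime]\label{thm:stable}
Let $\alpha\in(0,2]$.
\begin{enumerate}[label=(\alph*)]
\item Under \eqref{eq:N}, $S_n/b_n-A_n\tow Z$, where $A_n=\E\sum_{C\in\cC_n}\tau(|C|/b_n)$.
\item Assume \eqref{eq:N}, and let $\xi$ be symmetric if $\alpha=1$. Then $\{\widehat S_n\}$ and $\{\widehat Z_n\}$ are tight in $D([0,1])$ with the $M_1$ topology, and the Prokhorov distance between their laws tends to $0$. If $\alpha=2$, they can be coupled so that $\max_{m\le n}|S_m/b_n-\mathcal Z_{n,m}|\to0$ in probability.
\item Condition \eqref{eq:N} always holds if $\alpha<1$. If $\alpha>1$, it is equivalent to $\Lambda_n\to\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Sharpness of the negligibility condition]\label{thm:sharp}\leavevmode
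\begin{enumerate}[label=(\alph*)]
\item The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $(c_n^*)^2=o\big(\sum_{k\le n}c_{n,k}^2\big)$, which is \eqref{eq:N} for finite variance;
\item $S_n/(\E S_n^2)^{1/2}\tow N(0,1)$ for every centered innovation law of finite positive variance;
\item $S_n/(\E S_n^2)^{1/2}\tow N(0,1)$ for symmetric $\pm1$ innovations.
\end{enumerate}
\item Let $\alpha>1$ and $\E\xi^2=\infty$, and let $\zeta$ be a symmetric sign independent of $\xi$. Then \eqref{eq:N} holds if and only if there is one sequence $\{d_n\}$ such that $S_n/d_n\tow Z$ for each of the innovation laws $\xi+R\zeta$, $R\ge0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proofs of Theorems~\ref{thm:stable} and~\ref{thm:sharp} never use the form $\mu_k/\nu_n$ of the recollection probabilities. Both theorems hold for independent $\beta_n$ with any laws on $[n-1]$.

Two limitations should be noted. Theorem~\ref{thm:stable}(b) leaves out asymmetric innovations of index $1$, although part (a) and Theorem~\ref{thm:rv} include them. Also, necessity of \eqref{eq:N} is proved in the sense of Theorem~\ref{thm:sharp}, and not for each innovation law separately.
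\end{remark}

\begin{corollary}[Dichotomy]\label{cor:dich}
Let $\alpha>1$ and suppose that $n\,h\big(\nu_n/(n\mu_n)\big)\to\infty$. If \eqref{eq:sum} holds, then $S_n/\eta_n\to pM_\infty$ almost surely. Otherwise \eqref{eq:N} holds, and $S_n/b_n\tow Z$.
\end{corollary}

The hypothesis holds whenever $\mu_n/\nu_n=O(1/n)$, and so for all regularly varying or nonincreasing memories. For finite variance it reads $\mu_n/\nu_n=o(n^{-1/2})$. Example~\ref{ex:neither} shows that $o$ cannot be replaced by $O$.

Now let $\{\mu_n\}$ be regularly varying of index $\gamma>-1$, and put
\[
\vartheta=p(\gamma+1)-\gamma,\qquad p_c=\frac{\gamma+1/\alpha}{\gamma+1}.
\]
Thus $p<p_c$ exactly when $\alpha\vartheta<1$, which is always the case if $\alpha\le1$. Consider points $1=T_0<T_1<\cdots$, where the points after $T_0$ arrive with conditional intensity
\begin{equation}\label{eq:int}
\rho(t)=p(\gamma+1)\,t^{-\gamma-1}\sum_{T_i<t}T_i^\gamma ,
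\end{equation}
and let $Y(t)=\#\{i\ge0:T_i\le t\}$. When $\vartheta>0$, $Y(t)/\E Y(t)$ has an $L^2$ limit $V$, by Lemma~\ref{lem:V}.

\begin{theorem}[Phase diagram for regularly varying memory]\label{thm:rv}
Let $\alpha\in(0,2]$. The following limits hold in $D([0,\infty))$ with the $J_1$ topology.
\begin{enumerate}[label=(\alph*)]
\item If $p<p_c$, then $\big(S_{\fl{nt}}/B_n-\fl{nt}\tau(1/B_n)\big)_{t\ge0}\tow\mathcal Y$, where
\[
\E\exp\Big(i\sum_j\theta_j\mathcal Y(t_j)\Big)=\exp\Big(-(1-p)\int_0^\infty\E\,\Psi\Big(\sum_j\theta_jY(t_j/s)\Big)ds\Big).
\]
\item If $p=p_c$ and $\sum h(w_k)=\infty$, define $v_n$ by $\sum_{k\le n}h(w_k/v_n)=1$, and put $\kappa=(1-p)\E V^\alpha$. Then
\[
\big(w_nS_{\fl{nt}}/v_n\big)_{t\ge0}\tow\big((\alpha\gamma+1)(\kappa t)^{1/\alpha}Z\big)_{t\ge0}.
\]
\item If $p=p_c$ and $\sum h(w_k)<\infty$, or if $p>p_c$, then almost surely
\[
\big(w_nS_{\fl{nt}}\big)_{t\ge0}\to\Big(\frac{p(\gamma+1)}{\vartheta}\,t^\vartheta M_\infty\Big)_{t\ge0}.
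\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $\E\xi^2=1$, this is the phase diagram of \cite{MM}. As $\kappa$ depends only on $\alpha$ and $\gamma$, the comparison shows that $\kappa=1$ whenever $\alpha=2$. For $\gamma=0$, $Y$ is a Yule process in logarithmic time, and $\mathcal Y$ is the noise reinforced stable process of \cite{Be1}.
\end{remark}

\section{Fluctuations in the Almost Sure Regime}\label{sec:as}
Put $q(j,k)=p\,\P(\beta_j=k)$, and let $G(j,k)$ be the probability that $k$ is an ancestor of $j$. Then $c_{n,k}=\sum_{j\le n}G(j,k)$, $G(k,k)=1$, and
\begin{equation}\label{eq:G}
G(j,k)=\sum_{i<j}q(j,i)G(i,k)\quad(j\ne k),\qquad \sum_{k<j}G(j,k)\le\frac p{1-p}.
\end{equation}
The inequality holds because each vertex has a parent with probability at most $p$. For centered innovations, let $\Delta_k=X_k-\E(X_k|\cF_{k-1})$ and $L_n=\sum_{k\le n}\Delta_k$.

\begin{lemma}\label{lem:rep}
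We have $W_n=w_1+(1-p)\sum_{k=2}^nw_k$, and $G(j,k)=pw_k/W_{j-1}$ for $j>k$. Hence $c_{n,k}=1+pw_k(\eta_n-\eta_k)$. For centered innovations, $M_n=\sum_{k\le n}w_k\Delta_k$ and
\begin{equation}\label{eq:rep}
S_n=\sum_{k\le n}c_{n,k}\Delta_k=L_n+p\sum_{l<n}\frac{M_l}{W_l}.
\end{equation}
\end{lemma}
\begin{proof}
The identity $a_{n-1}=a_n(1+p\mu_n/\nu_{n-1})$ gives $W_n-W_{n-1}=(1-p)w_n$ and $M_n-M_{n-1}=w_n\Delta_n$. For $m\ge k$, let $y_m=\sum_{j\le m}\mu_jG(j,k)$. By \eqref{eq:G}, $G(m+1,k)=py_m/\nu_m$. So $a_my_m$ is constant and equal to $w_k$, which gives the formula for $G$.

Solving $X_j=\Delta_j+\sum_iq(j,i)X_i$ gives $X_j=\sum_kG(j,k)\Delta_k$. Summing over $j$ gives the first equality in \eqref{eq:rep}, and the formula for $c_{n,k}$ gives the second.
\end{proof}

\begin{lemma}\label{lem:mart}
Let $1<r<\alpha$, or let $r=2$ and $\E\xi^2<\infty$. For constants $x_k\in[0,x_0]$ and $\Sigma=\sum_kh(x_k)$,
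\[
\Big\|\sup_m\Big|\sum_{k\le m}x_k\Delta_k\Big|\Big\|_r\le K(\Sigma^{1/2}+\Sigma^{1/r}),
\]
where $K$ depends only on $r$, $x_0$ and the law of $\xi$.
\end{lemma}
\begin{proof}
The case $r=2$ is Doob's inequality. Otherwise, split $x_kX_k$ according as $|x_kX_k|\le1$ or not, and center both parts given $\cF_{k-1}$. Apply Doob's $L^2$ inequality to the first martingale. To the second, apply Doob's $L^r$ inequality, the von Bahr--Esseen inequality and \eqref{A2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:as}]
Assume \eqref{eq:sum}. Then $w_k\to0$, and $M_n$ converges almost surely and in $L^r$ by Lemma~\ref{lem:mart}. The limit is nondegenerate because $\E(M_\infty|\cF_1)=\mu_1\xi_1$.

Since $W_n$ increases, $1/\eta_{n+1}\le W_n/n\le(w_1+\dots+w_n)/n$. Fix $s\in(1,\alpha)$. The function $h^{1/s}$ varies regularly at $0$ with index greater than $1$. So, on $[0,\sup w_k]$, it is comparable to the convex function $f(x)=\int_0^x\sup_{y\le z}(h(y)^{1/s}/y)\,dz$. Jensen's and Hardy's inequalities give
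\[
\sum_{n\ge2}h(1/\eta_n)\le K\sum_n\Big(\frac1n\sum_{k\le n}f(w_k)\Big)^s\le K\sum_kf(w_k)^s<\infty .
\]
Thus $\eta_n\uparrow\infty$ and, by monotonicity, $nh(1/\eta_n)\to0$. By Lemma~\ref{lem:mart}, $\sum_{n\ge2}\Delta_n/\eta_n$ converges almost surely. Therefore $\max_{m\le n}|L_m|/\eta_n\to0$, almost surely by Kronecker's lemma and in $L^r$ by Lemma~\ref{lem:mart}. By \eqref{eq:rep},
\[
\max_{m\le n}|S_m-p\eta_mM_\infty|\le\max_{m\le n}|L_m|+\sum_{l<n}\frac{|M_l-M_\infty|}{W_l},
\]
and Toeplitz's lemma completes this direction.

Now assume $\sum h(w_k)=\infty$. Put $e_n=\min\{b\ge c_n^*:\sum_{k\le n}h(c_{n,k}/b)\le1\}$. Since $c_{n,k}\ge1$, we have $e_n\to\infty$. Also $\eta_n/e_n\to0$. Indeed, if $\eta_n\ge\epsilon e_n$ along a subsequence, then Fatou's lemma gives $\sum_kh(p\epsilon w_k)\le1$, which is impossible by \eqref{A1}. Hence $c_{n,k}/e_n\to0$ for each fixed $k$.

Fix $r\in(1,\alpha)$. Lemma~\ref{lem:mart} gives $\|S_n\|_r\le Ke_n$. We claim that $\|S_n\|_1\ge ce_n$. Conditioning on all the innovations gives $\|S_n\|_1\ge\|S_n^\circ\|_1$, where $S_n^\circ=\sum_k\pi_kc_{n,k}\xi_k$. If $e_n=c_n^*$, condition further on the innovation with the largest $c_{n,k}$. Otherwise $\sum_kh(c_{n,k}/e_n)=1$. By \eqref{A3} and \eqref{A5}, $|\E e^{ix\xi}|\le e^{-ch(x)}$ on some interval $[0,x_0]$. So $|\E\exp(ix_0S_n^\circ/e_n)|\le1-c$, and $x_0\|S_n^\circ\|_1\ge ce_n$. This proves the claim.

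Suppose that $S_n/d_n\to U$ in probability. The Paley--Zygmund inequality gives $\P(|S_n|\ge ce_n)\ge c$, so that $e_n=O(d_n)$. Hence $S_n/d_n$ is bounded in $L^r$ and converges in $L^1$. For every $k$,
\[
\E(U|\cF_k)=\lim_{n\to\infty}\sum_{j\le k}\frac{c_{n,j}}{d_n}\Delta_j=0,
\]
and so $U=0$.
\end{proof}

\section{Stable Limits for Arbitrary Memory}\label{sec:st}
In this section, sums over $C$ run over $\cC_n$. We drop the index $n$ from $D_{n,k}$ and $c_{n,k}$.

\subsection{Two estimates for the clusters}
Let $R_k$ be the number of vertices of the cluster of $k$ in $[n]$ which are not descendants of $k$.

\begin{lemma}\label{lem:tree}
For every nondecreasing $F\ge0$ and every $b>0$,
\begin{align}
\E[F(D_k)R_k]&\le\frac{p\,c_n^*}{1-p}\,\E F(D_k),\label{eq:bk}\\
\E\sum_C|C|\,h(|C|/b)&\le\frac{3c_n^*}{(1-p)^2}\,H_n(b).\label{eq:bias}
\end{align}
The second bound also holds with $h(x)$ replaced by $x^2$ on both sides.
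\end{lemma}
\begin{proof}
A vertex $i$ counted by $R_k$ has a youngest common ancestor $m<k$ with $k$. The ancestral paths $\Gamma$ from $i$ to $m$ and $\Gamma'$ from $k$ to $m$ share only $m$. Fix two such paths. Both are present in the forest with probability $\P(\Gamma)\P(\Gamma')$, the product of their separate probabilities.

Let $D'\le D_k$ count the descendants of $k$ whose path to $k$ avoids $\Gamma$. It depends only on the choices $(\varepsilon_j,\beta_j)$ with $j>k$ and $j\notin\Gamma$. So it is independent of the event that both paths are present. On that event, no vertex of $\Gamma$ descends from $k$, so that $D_k=D'$. Summing over $m$, $i$ and the paths,
\[
\E[F(D_k)R_k]\le\E F(D_k)\sum_{m<k}G(k,m)\,c_m,
\]
and \eqref{eq:bk} follows from \eqref{eq:G}.

Next take an ordered triple of vertices in one cluster. There are two possibilities. Either some pair has a youngest common ancestor $k$ from which the third vertex does not descend, or all three pairs have the same youngest common ancestor $k$. In the second case, the three paths to $k$ meet only at $k$, and their probabilities multiply. By \eqref{eq:bk} and \eqref{eq:root},
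\[
\E\sum_C|C|^3\le3\sum_k\E[D_k^2R_k]+\sum_kc_k^3\le\frac{3c_n^*}{1-p}\sum_k\E D_k^2\le\frac{3c_n^*}{(1-p)^2}\,\E\sum_C|C|^2 .
\]
This is the last assertion. Finally, consider the probability measure on sizes proportional to $\E\sum_C|C|^2\delta_{|C|}$. Under it, the increasing function $x$ and the nonincreasing function $h(x/b)/x^2$ are negatively correlated. This gives \eqref{eq:bias}.
\end{proof}

Put $\psi(x)=1-\E e^{ix\xi}$ and $\psi_x(\theta)=\psi(\theta x)+i\theta\tau(x)$. For $u\in\mathbb R^n$, write $u(B)=\sum_{k\in B}u_k$.

\begin{proposition}\label{prop:acc}
Suppose that $c_n^*/d_n\to0$ and $H_n(d_n)$ is bounded. For each $R\ge1$, uniformly in $u\in[-R,R]^n$,
\begin{equation}\label{eq:acc}
\E\exp\Big(\frac i{d_n}\sum_{k\le n}u_kX_k\Big)=\exp\Big(-\E\sum_C\psi\Big(\frac{u(C)}{d_n}\Big)\Big)+o(1).
\end{equation}
If also $H_n(d_n)\to\kappa$, then $S_n/d_n-\E\sum_C\tau(|C|/d_n)$ converges weakly to the law with characteristic function $e^{-\kappa\Psi}$.
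\end{proposition}
\begin{proof}
Replacing $d_n$ by $d_n/R$, we may take $R=1$. Write $\psi_C=\psi(u(C)/d_n)$ and $\Phi=\sum_C\psi_C$. The left side of \eqref{eq:acc} is $\E\prod_C(1-\psi_C)$. Since $|1-\psi_C|\le1$ and $\operatorname{Re}\psi_C\ge0$, it differs from $e^{-\E\Phi}$ by at most
\[
\E\sum_C|\psi_C|^2+\E|\Phi-\E\Phi| .
\]
By \eqref{eq:bias}, for each $\epsilon>0$,
\begin{equation}\label{eq:small}
\E\sum_{|C|>\epsilon d_n}h(|C|/d_n)\le\frac{Kc_n^*}{\epsilon d_n}H_n(d_n)\to0 .
\end{equation}
Together with \eqref{A5}, this shows that the first term tends to $0$.

For the second term, let $\Phi_k$ be the value of $\Phi$ after making $k$ a root. This splits one cluster into parts of sizes $D_k$ and $R_k$. By the Cauchy--Schwarz inequality,
\[
|\psi(x)+\psi(y)-\psi(x+y)|=\big|\E(1-e^{ix\xi})(1-e^{iy\xi})\big|\le4\sqrt{h(|x|)h(|y|)}.
\]
Hence $|\Phi-\Phi_k|^2\le16\,h(D_k/d_n)h(R_k/d_n)$. Since $h(x)\le h(\epsilon)+x/\epsilon$, the Efron--Stein inequality, \eqref{eq:bk} and \eqref{eq:root} give
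\[
\E|\Phi-\E\Phi|^2\le\frac{16H_n(d_n)}{1-p}\Big(h(\epsilon)+\frac{c_n^*}{(1-p)\epsilon d_n}\Big).
\]
Letting $n\to\infty$ and then $\epsilon\to0$ proves \eqref{eq:acc}.

For the last assertion, take $u_k\equiv\theta$. After centering, the exponent is $\E\sum_C\psi_{|C|/d_n}(\theta)$. It converges to $\kappa\Psi(\theta)$ by \eqref{A3}, \eqref{A4} and \eqref{eq:small}.
\end{proof}

When $\alpha>1$, we use the convex increasing function $g(x)=\E\sqrt{1+x^2\xi^2}-1$. By \eqref{A2},
\begin{equation}\label{eq:g}
g(x)\asymp(1+x)h(x),\qquad x>0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:stable}(a) and (c)]
Part (a) is contained in Proposition~\ref{prop:acc}. Since $H_n(Rb)\ge R^{-2}H_n(b)$ for $R\ge1$, condition \eqref{eq:N} follows from $H_n(c_n^*)\to\infty$. If $\alpha<1$, then $H_n(c_n^*)\ge(1-p)nh(1/n)\to\infty$. If $\alpha>1$, then \eqref{eq:g}, Jensen's inequality, \eqref{eq:root} and \eqref{eq:bias} give
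\[
\Lambda_n\le K\sum_k\E g(D_k/c_n^*)\le K\,\E\sum_C\Big(1+\frac{|C|}{c_n^*}\Big)h\Big(\frac{|C|}{c_n^*}\Big)\le KH_n(c_n^*).
\]
So $\Lambda_n\to\infty$ implies \eqref{eq:N}. Conversely, if $\Lambda_n$ is bounded along a subsequence, then $S_n/c_n^*$ is bounded in $L^1$ along it, by Lemma~\ref{lem:mart}. Under \eqref{eq:N}, this contradicts (a).
\end{proof}

\subsection{Convergence of paths}
We need association and a maximal inequality.

\begin{lemma}\label{lem:assoc}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The steps $X_1,\dots,X_n$ are associated.
\item Let $\zeta_1,\dots,\zeta_J$ be independent, and let $f_j:\{0,\dots,N\}\to[0,1]$ be nondecreasing with $f_j(0)=0$. Then, for an absolute constant $K$,
\[
\P\Big(\max_m\Big|\sum_j\zeta_jf_j(m)\Big|>1\Big)\le K\sum_j\Big(\E[\zeta_j^2\wedge1]+\big|\E[\zeta_j;|\zeta_j|\le1]\big|\Big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The probability
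\[
\P(X_k>x\mid X_1,\dots,X_{k-1})=(1-p)\P(\xi>x)+\sum_{j<k}q(k,j)\one_{[X_j>x]}
\]
is nondecreasing in each $X_j$. Successive quantile transforms therefore realize the steps as nondecreasing functions of independent uniform variables.

(b) Truncating the $\zeta_j$ at $1$ changes the sum with probability at most $\sum_j\P(|\zeta_j|>1)$. We may assume that the absolute values of the truncated means add up to at most $1/2$. The centered truncated sum has associated increments in $m$. Apply the Newman--Wright and Chebyshev inequalities to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}(b)]
Here $\tau\equiv0$, so that $\Psi(y\theta)=y^\alpha\Psi(\theta)$ for $y>0$. By \eqref{A3}, \eqref{A4} and \eqref{eq:small}, uniformly for bounded $u$,
\[
\E\sum_C\psi(u(C)/b_n)=\sum_B\lambda_B\Psi\big(u(B)/|B|\big)+o(1).
\]
The last sum is the characteristic exponent of $\sum_ku_k(\mathcal Z_{n,k}-\mathcal Z_{n,k-1})$. So, by \eqref{eq:acc}, the finite dimensional characteristic functions of $\widehat S_n$ and $\widehat Z_n$ differ by $o(1)$. Once both sequences are tight, they have the same limit along any subsequence on which both converge, and their Prokhorov distance tends to $0$. We prove tightness.

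First, the clock has vanishing mesh. By \eqref{eq:bk} with $F\equiv1$, we have $\E(D_m+R_m)\le c_n^*/(1-p)$. Hence, uniformly in $m$,
\[
t_n(m)-t_n(m-1)\le\frac1n+\E h\Big(\frac{D_m+R_m}{b_n}\Big)\to0.
\]

Let $I=(l,m]$ be an integer interval, and put
\[
t_n(I)=t_n(m)-t_n(l),\qquad y_B=\frac{|B\cap I|}{|B|},\qquad O_I=\max_{j\in I}\frac{|S_j-S_l|}{b_n}.
\]
By Lemma~\ref{lem:assoc}(b) and \eqref{A2}, the probability of $O_I>\epsilon$, given the forest, is at most $K\sum_Ch\big(|C\cap I|/(\epsilon b_n)\big)$. By \eqref{eq:small}, no cluster is larger than $b_n$, except with probability $o(1)$. So \eqref{A1} gives, for $0<\alpha'<\alpha$ and uniformly in $I$,
\begin{equation}\label{eq:osc}
\P(O_I>\epsilon)\le K(\epsilon^{-\alpha'}+\epsilon^{-2})\sum_B\lambda_By_B^{\alpha'}+o(1).
\end{equation}
The same bound holds for $\mathcal Z_{n,\cdot}$. Indeed, for $\zeta_j=xZ$ the summand in Lemma~\ref{lem:assoc}(b) is at most $Kx^\alpha$.

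We claim that, for a suitable $\alpha'$,
\begin{equation}\label{eq:34}
\sum_B\lambda_By_B^{\alpha'}\le K\,t_n(I)^{3/4}.
\end{equation}
If $\alpha>3/4$, take $\alpha'=3/4$ and use Jensen's inequality. Otherwise take $\alpha'=\alpha-\delta$, where $\delta=\min(\alpha/2,1/8)$. Since $(1-p)nh(1/b_n)\le H_n(b_n)=1$, \eqref{A1} gives $h(|B|/b_n)\le K|B|^{\alpha+\delta}/n$. By H\"older's inequality, the left side of \eqref{eq:34} is then at most
\[
\frac Kn\,\E\sum_C|C|^{1/4}|C\cap I|^{3/4}\le K(|I|/n)^{3/4},
\]
which proves the claim.

Taking $I=[n]$ in \eqref{eq:osc} shows that the supremum norms are tight. By \eqref{eq:osc} and \eqref{eq:34}, the oscillation on a time window of length $4\delta$ exceeds $\epsilon$ with probability at most $K_\epsilon\delta^{3/4}+o(1)$. This controls the endpoints $0$ and $1$.

If the $M_1$ oscillation on such a window exceeds $\epsilon$, then the path makes there both a rise and a fall larger than $\epsilon$. A rise is an increasing event in the steps, and a fall is a decreasing event. By association, both occur with probability at most $(K_\epsilon\delta^{3/4}+o(1))^2$. Every interval of length $2\delta$ lies in one of $O(1/\delta)$ fixed windows, so the total probability is at most $K_\epsilon\delta^{1/2}+o(1)$. This verifies the $M_1$ criterion for $\widehat S_n$. The increments of $\mathcal Z_{n,\cdot}$ are associated too, so the same proof applies to $\widehat Z_n$.

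If $\alpha=2$, then $\widehat Z_n$ is centered Gaussian, and
\[
\E(\widehat Z_n(t)-\widehat Z_n(s))^2\le2|t-s|+o(1).
\]
All limit points are therefore continuous. Convergence in $M_1$ to a continuous function is uniform, so the Prokhorov distance for the supremum norm also tends to $0$. Strassen's theorem gives the coupling.
\end{proof}

\section{Sharpness and the Dichotomy}\label{sec:sharp}
The necessity of \eqref{eq:N} rests on the following bound for the fourth cumulant.

\begin{lemma}\label{lem:cum}
For symmetric $\pm1$ innovations, $\E S_n^4-3(\E S_n^2)^2\le-2(c_n^*)^4$.
\end{lemma}
\begin{proof}
Fix $m$, and put $G_i=G(i,m)$, $r_{ij}=\E X_iX_j$ and
\[
U_{ijkl}=\E X_iX_jX_kX_l-r_{ij}r_{kl}-r_{ik}r_{jl}-r_{il}r_{jk}.
\]
We show that $r_{ij}\ge G_iG_j$ and $U_{ijkl}\le-2G_iG_jG_kG_l$, by induction on the sum of the indices.

Clearly $r_{ii}=1\ge G_i^2$. If $i<j$, then $r_{ij}=\sum_lq(j,l)r_{il}\ge G_i\sum_lq(j,l)G_l$. The last expression equals $G_iG_j$, by \eqref{eq:G} if $j\ne m$, and because $G_i=0$ if $j=m$.

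If two indices of $U$ coincide, say $k=l$, then $X_k^2=1$ gives
\[
U_{ijkk}=-2r_{ik}r_{jk}\le-2G_iG_jG_k^2 .
\]
Otherwise let $l$ be the largest index. Then $U_{ijkl}=\sum_{l'}q(l,l')U_{ijkl'}$, and we conclude as for $r$. Now sum over all four indices, and choose $m$ with $c_{n,m}=c_n^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(a) Normalize $\E\xi^2=1$. Since $\|\E(X_k|\cF_{k-1})\|_2\le p$, \eqref{eq:rep} gives
\[
(1-p^2)\sum_kc_{n,k}^2\le s_n^2:=\E S_n^2=\E\sum_C|C|^2\le\sum_kc_{n,k}^2 .
\]
Under (i), $c_n^*=o(s_n)$, and Lemma~\ref{lem:tree} gives $\E\sum_C|C|^3=o(s_n^3)$. As $h(x)/x^2\uparrow1$ when $x\downarrow0$, it follows that $H_n(s_n)\to1$. Proposition~\ref{prop:acc} gives (ii), which contains (iii).

For $\pm1$ innovations, $|\Delta_k|\le2$. By \eqref{eq:rep} and Azuma's inequality, all moments of $S_n/s_n$ are bounded. So (iii) implies $\E S_n^4/s_n^4\to3$, and Lemma~\ref{lem:cum} gives (i).

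(b) Since $x^2=o(h(x))$, adding $R\zeta$ to $\xi$ changes $h$ by a factor $1+o(1)$ at $0$, and leaves $Z$ unchanged. Under \eqref{eq:N}, Proposition~\ref{prop:acc} and \eqref{eq:small} show that $d_n=b_n$ works for every $R$.

Conversely, suppose that $\{d_n\}$ exists. The walk with innovations $\xi+R\zeta$ is $S_n+RS_n'$, where $S_n'$ has $\pm1$ innovations on the same forest. Then
\[
\limsup_n\P(|S_n'|>\epsilon d_n)\le2\P(|Z|\ge R\epsilon/2)
\]
for every $R$, so $S_n'/d_n\to0$ in probability. The moment bounds in (a) and the Paley--Zygmund inequality give $c_n^*=o(d_n)$. If $\Lambda_n$ were bounded along a subsequence, Lemma~\ref{lem:mart} would force $S_n/d_n\to0$ along it. Hence $\Lambda_n\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dich}]
Let $\sum h(w_k)=\infty$, and suppose that $\Lambda_n$ is bounded along a subsequence. Then $c_n^*\to\infty$ along it, since $\Lambda_n\ge nh(1/c_n^*)$. Choose $k=k_n$ with $c_{n,k}=c_n^*$.

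If $k_n$ is constant along a further subsequence, then $\eta_n\to\infty$ and $c_{n,j}/c_n^*\to w_j/w_k$. Fatou's lemma gives $\sum_jh(w_j/w_k)<\infty$, a contradiction. So $k_n\to\infty$. Once $c_n^*\ge2$, Lemma~\ref{lem:rep} gives $c_{n,j}/c_n^*\ge w_j/(2w_k)$ for $j\le k$. By \eqref{eq:g} and Jensen's inequality,
\[
\Lambda_n\ge c\sum_{j\le k}g\Big(\frac{c_{n,j}}{c_n^*}\Big)\ge ck\,g\Big(\frac{W_k}{2kw_k}\Big)\ge ck\,h\Big(\frac{\nu_k}{k\mu_k}\Big)\to\infty,
\]
again a contradiction. So $\Lambda_n\to\infty$. Theorems~\ref{thm:as} and~\ref{thm:stable} complete the proof.
\end{proof}

\section{Process Convergence for Regularly Varying Memory}\label{sec:rv}
Write $\mu_n=n^\gamma\ell_n$. By Karamata's theorem, $\mu_{n+1}/\nu_n\sim(\gamma+1)/n$. Since $\log(1+px)-p\log(1+x)=O(x^2)$, the sequence $a_n\nu_n^p$ has a positive finite limit. Hence, for some $C_\mu>0$,
\begin{equation}\label{eq:w}
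w_n\sim C_\mu n^{-\vartheta}\ell_n^{1-p},\qquad W_n\sim\frac{nw_n}{\gamma+1},\qquad \eta_n\sim\frac{\gamma+1}{\vartheta w_n}\quad\text{if }\vartheta>0 .
\end{equation}

\subsection{The descendants of one step}
Fix $k$. Let $I_j$ be the indicator that $j$ descends from $k$, and let $\chi_j=I_j-\E(I_j|\cF_{j-1})$ for $j>k$. As in \eqref{eq:rep},
\begin{equation}\label{eq:D}
D_{n,k}=c_{n,k}+\sum_{j=k+1}^nc_{n,j}\chi_j,\qquad \E\chi_j^2\le G(j,k)\le\frac{Kw_k}{jw_j}.
\end{equation}

\begin{lemma}\label{lem:Y}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $\vartheta'>\max(\vartheta,0)$, then $\E D_{n,k}^2\le K(n/k)^{2\vartheta'}$ for all $k\le n$.
\item If $k\to\infty$ and $m_j/k\to t_j\ne1$ for finitely many $j$, then $(D_{m_j,k})_j\tow(Y(t_j))_j$, and the third moments stay bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Potter's bounds give $G(j,k)\le Kj^{-1}(j/k)^{\vartheta'}$ for $j>k$, so that $c_{n,k}\le K(n/k)^{\vartheta'}$. Insert both bounds into \eqref{eq:D}.

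(b) Given $\cF_m$, the vertex $m+1$ descends from $k$ with probability $p\sum_{i\in\cD_{m,k}}\mu_i/\nu_m$. Uniformly for $k\le m\le Tk$, this equals
\[
(1+o(1))\,\frac{p(\gamma+1)}k\Big(\frac mk\Big)^{-\gamma-1}\sum_{i\in\cD_{m,k}}\Big(\frac ik\Big)^\gamma\le\frac{KD_{m,k}}k .
\]
So $\E D_{m+1,k}^3\le(1+K/k)\E D_{m,k}^3$, and the third moments are bounded. Likewise, $\rho\le KY$ on $[1,T]$, so $Y$ does not explode.

Let $1<x_1<\dots<x_l<T$, and multiply the above probabilities and their complements. This shows that $k^l$ times the probability that the descendants of $k$ in $(k,Tk]$ are exactly $\fl{kx_1},\dots,\fl{kx_l}$ converges to
\[
\prod_{i=1}^l\rho(x_i)\,\exp\Big(-\int_1^T\rho(t)\,dt\Big),
\]
where $\rho$ is computed from the points $1,x_1,\dots,x_l$. This is the density of the point process \eqref{eq:int} on $(1,T]$. Scheff\'e's lemma gives the convergence.
\end{proof}

\begin{lemma}\label{lem:V}
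Let $\vartheta>0$. Then $Y(t)/\E Y(t)$ converges in $L^2$ to a limit $V$. The variables $V_{n,k}=D_{n,k}/(pw_k\eta_n)$, for $n\ge2$ and $k\le n$, are bounded in $L^2$. They converge to $V$ in law, together with their second moments, as $k\to\infty$ and $n/k\to\infty$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rep} and \eqref{eq:w}, $c_{n,k}\asymp w_k\eta_n$ uniformly in $k\le n$. Also $c_{n,k}\sim pw_k\eta_n$ as $n/k\to\infty$. For $J\ge1$, Potter's bounds give
\[
\sum_{j>Jk}\Big(\frac{w_j}{w_k}\Big)^2G(j,k)\le K\sum_{j>Jk}\frac{w_j}{jw_k}\le KJ^{-\vartheta/2}.
\]
With \eqref{eq:D}, this proves boundedness in $L^2$. It also shows that $V_k=1+\sum_{j>k}(w_j/w_k)\chi_j$ converges in $L^2$. The ratio $(c_{n,j}/c_{n,k})/(w_j/w_k)$ is bounded, and it tends to $1$ uniformly for $k<j\le Jk$ as $n/k\to\infty$. Therefore
\[
e(J):=\sup_k\ \sup_{n\ge Jk}\big\|D_{n,k}/c_{n,k}-V_k\big\|_2\to0\qquad\text{as }J\to\infty.
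\]
By Lemma~\ref{lem:Y}(b), $\|Y(s)/\E Y(s)-Y(t)/\E Y(t)\|_2\le2e(J)$ for integers $J\ge2$ and $s,t\ge J$. So $V$ exists. Finally, $D_{n,k}/c_{n,k}$ lies within $2e(J)$ of $D_{Jk,k}/c_{Jk,k}$ in $L^2$, and the latter converges in law, with second moments, to $Y(J)/\E Y(J)$. Let $J\to\infty$.
\end{proof}

\subsection{Subcritical regime}
\begin{proof}[Proof of Theorem~\ref{thm:rv}(a)]
Since $\vartheta<1$ and $\alpha\vartheta<1$, we can choose $\vartheta'>\max(\vartheta,0)$ and $r\in(1,2]$ such that $r\vartheta'<1$, and either $r>\alpha$ or $r=2$. Fix $T>0$ and put $N=\fl{nT}$.

\emph{Finite dimensional distributions.} By Lemma~\ref{lem:Y}(a), $\E D_{N,k}^r\le K(N/k)^{r\vartheta'}$. As $B_n$ is regularly varying of index $1/\alpha>\vartheta'$, we get $c_N^*=o(B_n)$. By \eqref{A1},
\[
H_N(B_n)\le Kn^{-1}\sum_k\E D_{N,k}^r\le K .
\]
Apply \eqref{eq:acc} on $[N]$ with $u_k=\sum_j\theta_j\one_{[k\le nt_j]}$, where $t_j\le T$. By \eqref{eq:root}, the exponent after centering is
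\[
\frac1n\sum_{k\le N}\pi_k\,\E\Big[n\psi_{1/B_n}\Big(\sum_j\theta_jD_{\fl{nt_j},k}\Big)\Big].
\]
For $k=\lceil ns\rceil$ and $s\notin\{t_j\}$, the expectation tends to $\E\Psi(\sum_j\theta_jY(t_j/s))$, by \eqref{A3}, \eqref{A4} and Lemma~\ref{lem:Y}(b). It is bounded by $Ks^{-r\vartheta'}$, which is integrable on $(0,T]$. Dominated convergence gives the stated formula.

\emph{Tightness.} Fix $R\ge1$, and let $\zeta_k=\xi_k\one_{[|\xi_k|\le RB_n]}/B_n$. The probability that $|\xi_k|>RB_n$ for some $k\le N$ is at most $TR^{-\alpha}+o(1)$. Outside this event, the centered process equals
\[
S'_{\fl{nt}}+\fl{nt}\big(\E\zeta_1-\tau(1/B_n)\big),
\]
where primes refer to the walk with innovations $\zeta_k-\E\zeta_k$. By \eqref{A2}, the quantities $n|\E\zeta_1-\tau(1/B_n)|$, $n\E|\zeta_1|^r$ and $n\E\zeta_1^2$ are bounded for fixed $R$. So it suffices to show that, in \eqref{eq:rep} for $S'$, the second term is $C$-tight and the first is tight.

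By the von Bahr--Esseen inequality, $\E|M_l'|^r\le Kn^{-1}\sum_{k\le l}w_k^r\le K(l/n)w_l^r$. Hence $\|nM_l'/W_l\|_r\le K(l/n)^{1/r-1}$. With $r'=\min(r,3/2)$, it follows that $n^{-1}\sum_{l\le N}|nM_l'/W_l|^{r'}$ has bounded expectation. By H\"older's inequality, the linear interpolation of the second term is H\"older continuous with a tight constant. So that term is $C$-tight.

The bracket of $L'$ satisfies $\E\langle L'\rangle_{\fl{\delta n}}\le K\delta$. For $\delta n<k\le N$, its $k$-th increment is at most
\[
\E(X_k'^2|\cF_{k-1})\le\E\zeta_1^2+\nu_{\fl{\delta n}}^{-1}\sum_{j\le N}\mu_jX_j'^2 .
\]
The right side does not depend on $k$ and has mean at most $K_\delta/n$. So $\langle L'\rangle_{\fl{n\cdot}}$ is $C$-tight, and $L'_{\fl{n\cdot}}$ is tight.
\end{proof}

\subsection{Critical and supercritical regimes}
In these regimes, $\alpha>1$ and $\vartheta\ge1/\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:rv}(b)]
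Here $\vartheta=1/\alpha$, and $v_n\to\infty$ because $\sum h(w_k)=\infty$. For $0<\delta<T$, uniform convergence of regularly varying functions gives
\[
\sum_{\delta n<k\le Tn}h(w_k/v_n)\sim nh(w_n/v_n)\log(T/\delta).
\]
For $T=1$, the left side is at most $1$, whatever the value of $\delta$. Hence
\begin{equation}\label{eq:crit}
nh(w_n/v_n)\to0,\qquad\sum_{\delta n<k\le Tn}h(w_k/v_n)\to0 .
\end{equation}

Put $d_n=p\eta_nv_n\sim(\alpha\gamma+1)v_n/w_n$. Then $c_n^*\le K\eta_n\sup_kw_k=o(d_n)$, and
\[
H_n(d_n)=\sum_{k\le n}\pi_k\,\E h(V_{n,k}w_k/v_n).
\]
Since $h(yx)\le(1+y^2)h(x)$, the $k$-th term is at most $Kh(w_k/v_n)$. By \eqref{eq:crit} and $v_n\to\infty$, we may restrict the sum to $k_n\le k\le\delta_nn$, with $k_n\to\infty$ and $\delta_n\to0$ slowly, at the cost of an error $o(1)$. On that range, Lemma~\ref{lem:V} gives $\E h(V_{n,k}w_k/v_n)\sim\E V^\alpha\,h(w_k/v_n)$ uniformly. So $H_n(d_n)\to\kappa$, and Proposition~\ref{prop:acc} yields $S_n/d_n\tow\kappa^{1/\alpha}Z$.

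For $T\ge1$, \eqref{eq:rep} gives
\[
\max_{m\le nT}|S_m-p\eta_mM_n|\le\max_{m\le nT}|L_m|+\sum_{l<nT}\frac{|M_l-M_n|}{W_l}.
\]
We use Lemma~\ref{lem:mart} and \eqref{eq:crit}. The first term is $o(d_n)$ in $L^1$. Also $\|M_l-M_n\|_1\le Kv_n$ for $l\le nT$, and this norm is $o(v_n)$ uniformly for $\delta n\le l\le nT$. As $\eta_{\fl{\delta n}}/\eta_n\to\delta^{1/\alpha}$, the second term is $o(d_n)$ in $L^1$ too. Finally, $\eta_{\fl{nt}}/\eta_n\to t^{1/\alpha}$ uniformly on $[0,T]$. Therefore $\sup_{t\le T}|S_{\fl{nt}}-t^{1/\alpha}S_n|/d_n\to0$ in probability, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rv}(c)]
If $p>p_c$, then $h(w_k)$ is regularly varying of index $-\alpha\vartheta<-1$, so \eqref{eq:sum} holds in both cases. Apply Theorem~\ref{thm:as}, and note that $w_n\eta_{\fl{nt}}\to(\gamma+1)t^\vartheta/\vartheta$ locally uniformly, by \eqref{eq:w}.
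\end{proof}

\section{Some Illustrative Examples}\label{sec:ex}
\begin{example}[Tails and memory at criticality]
Let $1<\alpha<2$ and $\gamma>-1/\alpha$. Suppose that $\P(|\xi|>x)\sim x^{-\alpha}(\log x)^b$ and $\mu_n\sim n^\gamma(\log n)^a$. At $p=p_c$, \eqref{eq:w} gives
\[
h(w_k)\asymp k^{-1}(\log k)^{b+a(\alpha-1)/(\gamma+1)}.
\]
The limit is almost sure if $b+a(\alpha-1)/(\gamma+1)<-1$, and stable otherwise. Thus both modes occur at criticality even for constant memory.
\end{example}

\begin{example}[A question from \cite{MM}]\label{ex:open}
Let $\E\xi^2=1$, $\gamma>-1/2$, $p=p_c$ and $\ell_n=\exp(\log n/\log\log n)$ for large $n$. By \eqref{eq:w}, $w_n^2\sim C_\mu^2\,n^{-1}\ell_n^{1/(\gamma+1)}$. Comparison with an integral and l'H\^opital's rule give
\[
v_n^2\sim\sum_{k\le n}w_k^2\sim(\gamma+1)\,w_n^2\,n\log\log n .
\]
Hence $S_n/\sqrt{n\log\log n}\tow N\big(0,(\gamma+1)(2\gamma+1)^2\big)$.
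\end{example}

\begin{example}[Failure of the dichotomy]\label{ex:neither}
Take a positive sequence $\{w_k\}$, and put $W_k=w_1+(1-p)\sum_{j=2}^kw_j$. If $w_k<W_k$ for $k\ge2$, then these sequences arise from the memory given by $\nu_1=w_1$ and $\nu_k=\nu_{k-1}/(1-w_k/W_k)$.

Let $k_i=2^{2^i}$ and $w_1=1$. For all $i$ beyond a large $i_0$, set $w_k=1$ for $k_i/2\le k<k_i$, and $w_{k_i}=\sqrt{k_i}$. Set $w_k=2^{-k}$ for the remaining $k$. Then $W_l\asymp k_i$ for $k_i\le l<k_{i+1}/2$, and $\mu_k/\nu_k=w_k/W_k=O(k^{-1/2})$.

At $n=k_{i+1}/2=k_i^2/2$, we have $\eta_n\asymp\eta_n-\eta_{k_i}\asymp k_i$ and $\sum_{k\le n}w_k^2\asymp k_i$. So $c_n^*\ge ck_i^{3/2}$, while $\sum_kc_{n,k}^2\le Kk_i^3$. Both \eqref{eq:sum} and \eqref{eq:N} therefore fail. With $\pm1$ innovations, no normalization of this walk has a nonzero almost sure limit, and the central limit theorem fails as well.
\end{example}

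\appendix
\section{}
We first record facts about domains of attraction; see \cite[Section~XVII.5]{Fe} and \cite[Sections~1.5 and~8.3]{BGT}. The function $h$ is continuous, nondecreasing and regularly varying at $0$ with index $\alpha$, and $h(x)/x^2$ is nonincreasing. Let $0<r'<\alpha$, and let $r>\alpha$ or $r=2$. Potter's bounds give
\begin{equation}\label{A1}
h(yx)\le Ky^rh(x)\quad(y\ge1),\qquad h(yx)\le Ky^{r'}h(x)\quad(x,y\le1).
\end{equation}
Karamata's theorem, with $\E\xi=0$ when $\alpha>1$, gives
\begin{equation}\label{A2}
\begin{gathered}
\E[|x\xi|^r;|x\xi|\le1]+\big|\E[x\xi;|x\xi|\le1]-\tau(x)\big|\le Kh(x)\qquad(x>0),\\
\E[|x\xi|^{r'};|x\xi|>1]\le Kh(x)\qquad(0<x\le x_0).
\end{gathered}
\end{equation}
Attraction to $Z$ means that, locally uniformly in $\theta$,
\begin{equation}\label{A3}
\psi_x(\theta)/h(x)\to\Psi(\theta)\qquad(x\downarrow0),
\end{equation}
and $\operatorname{Re}\Psi(1)>0$. If also $r\in[1,2]$, then $|1-e^{iz}+iz|\le2|z|^r$ and \eqref{A2} give
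\begin{equation}\label{A4}
|\psi_x(\theta)|\le K(1+|\theta|^r)h(x)\qquad(x>0).
\end{equation}
Finally,
\begin{equation}\label{A5}
|\psi(x)|^2\le4h(|x|),\qquad|\psi(x)|^2=o(h(|x|))\quad(x\to0).
\end{equation}
The second statement follows from \eqref{A4}, since $|\tau(x)|\le x^{3/4}\E|\xi|^{3/4}$ when $\alpha=1$.

We also use the following results.
\begin{enumerate}
\item \emph{Efron--Stein} \cite[Theorem~3.1]{BLM}. If $\Phi$ is a square integrable function of finitely many independent variables, and $\Phi_k$ does not depend on the $k$-th, then $\E|\Phi-\E\Phi|^2\le\sum_k\E|\Phi-\Phi_k|^2$.
\item \emph{Von Bahr--Esseen} \cite{vBE}. For martingale differences $\zeta_k$ and $1\le r\le2$, $\E|\sum\zeta_k|^r\le2\sum\E|\zeta_k|^r$.
\item \emph{Association} \cite{EPW}. Variables are associated if any two bounded nondecreasing functions of them have nonnegative covariance. Nondecreasing functions of independent variables are associated.
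\item \emph{Newman--Wright} \cite{NW}. Partial sums $T_m$ of centered, square integrable, associated variables satisfy $\E\max_{m\le N}T_m^2\le2\E T_N^2$.
\item \emph{$M_1$ tightness} \cite[Section~12.12]{Wh}. A sequence of processes $x_n$ in $D([0,1])$ is $M_1$ tight if its supremum norms are tight and the following quantities tend to $0$ in probability as $n\to\infty$ and then $\delta\to0$: the oscillations on $[0,\delta]$ and $[1-\delta,1]$, and the supremum, over $t_1<t_2<t_3\le t_1+2\delta$, of the distance from $x_n(t_2)$ to the segment with endpoints $x_n(t_1)$ and $x_n(t_3)$.
\item \emph{$J_1$ tightness} \cite[VI.3.33 and VI.4.13]{JS}. A sequence is $C$-tight if it is tight and its limit points are continuous. Square integrable martingales started at $0$ are tight if their predictable brackets are $C$-tight. The sum of a tight and a $C$-tight sequence is tight.
\end{enumerate}

\end{document}
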